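# On integrable deformations of Thompson's type systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all integrable and all superintegrable natural Hamiltonians with potential $Ax^a+By^b+Cx^ay^b$. The exponents are arbitrary real numbers, and the integrals are polynomials in the momenta of arbitrary degree. For $C=0$, superintegrability occurs only at the Chebyshev exponents found by Grigoriev and Tsiganov and for resonant oscillators. For $C\ne0$ there are exactly seven integrable families. One of them is a three-parameter extension of the Fokas–Lagerstrom system with a sextic integral.

**Keywords:** superintegrable systems, higher order integrals, Chebyshev theorem, non-integrability

## 1 Introduction

In 2017 Grigoriev and Tsiganov [1], extending a result of Thompson [2], studied Hamiltonians from the family

$$H=T+V,\qquad T=\tfrac12(p_1^2+p_2^2),\qquad V=Ax^a+By^b+Cx^ay^b. \tag{1.1}$$

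They proved that $H$ is superintegrable when $C=0$ and the exponents are zero or belong to

$$\mathcal M=\{1,\tfrac12,\tfrac13,\dots\}\cup\{-2\}\cup\mathcal M_0,\qquad \mathcal M_0=\{-\tfrac23,-\tfrac25,-\tfrac27,\dots\}.$$

For $C\neq0$, $A=0$ and $a=b=-2/3$ they found a sextic integral, which deforms the Fokas–Lagerstrom system [3]. For the other coupled cases that they considered, they excluded integrals of degree at most five. The differential Galois conditions of Maciejewski and Przybylska [4] for $x^ay^b$ restrict only $a+b$ and leave infinitely many families undecided.

Further separable systems are constructed in [5, 6, 7, 8]. Monomial potentials with the kinetic energy $p_1p_2$, which is a different problem, are studied in [9, 10].

In this note we settle the whole family (1.1), with no bound on the degree. An *integral* is a polynomial in the momenta that commutes with $H$ and has smooth coefficients on a rectangle in the quadrant $x,y>0$. It is *additional* if it is functionally independent of $H$, which is the same as not being a polynomial in $H$. We call $H$ *integrable* if it has an additional integral, and *superintegrable* if it has three independent integrals.

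**Theorem.** *Let $A,B,C,a,b$ be real and $ab\ne0$.*

*(I) For $C=0$, $H$ is superintegrable if and only if either every exponent with a nonzero coefficient lies in $\mathcal M$, or $a=b=2$, $AB\neq0$ and $\sqrt{A/B}\in\mathbb Q$.*

*(II) For $C\neq0$, $H$ is integrable if and only if, up to the exchange $(x,a,A)\leftrightarrow(y,b,B)$, it appears in the table below. It is superintegrable only in row 6 with $A=0$.*

| Row | Exponents $(a,b)$ | Coefficients | Degree of an additional integral |
|---|---|---|---|
| 1 | $a+b=-2$ | $A=B=0$ | 2 |
| 2 | $(1,-3)$ | $A=0$ | 2 |
| 3 | $(2,-4)$ | $A=0$ | 2 |
| 4 | $(1,-4)$ | arbitrary | 2 |
| 5 | $(1,1)$ | arbitrary | 2 |
| 6 | $(1,-2/3)$ | arbitrary | 4 |
| 7 | $(-2/3,-2/3)$ | arbitrary | 6 |

Rows 1–5 are classical separable systems [11], and row 6 is a known system of Holt type [1, 12, 13, 14]. Row 7 with $AB=0$ is in [1, 3]; we have not found the case $AB\ne0$ in the literature. The main new statement is that the table is complete. On the way we also classify the integrable potentials $g(x)y^b+h(x)$, with arbitrary functions $g,h$, for all $b<0$ outside an explicit countable set.

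## 2 Thompson's type systems

Put $D=\{\cdot,H\}$, $L=xp_2-yp_1$ and $k=a+b$, and write

$$V=g(x)y^b+h(x),\qquad g=Cx^a+B,\qquad h=Ax^a.$$

Let $\mathcal R_y$ be the complex span of the functions $y^\alpha\ell^j$, where $\ell=\ln y$, $\alpha\in\mathbb R$ and $j=0,1,\dots$. Define $\mathcal R_x$ in the same way.

The homogeneous parts $F_n$ of an integral $F$ of degree $N$ in the momenta satisfy

$$(p_1\partial_x+p_2\partial_y)F_n=\{V,F_{n+2}\}. \tag{2.1}$$

We use the following standard facts.

**(a)** The leading part $F_N$ is a Killing tensor, hence a polynomial in $p_1,p_2,L$. The even and odd parts of $F$ are integrals, and the square of the odd part is even. So in non-existence proofs it suffices to consider even integrals. An additional even integral of least degree has $F_N\ne cT^{N/2}$.

**(b)** If $F_n=\sum f_ip_1^ip_2^{n-i}$, then (2.1) expresses $\partial_yf_i$ through $f_{i-1}$ and $F_{n+2}$. By induction, all coefficients lie in $C^\infty(x)\otimes\mathcal R_y$, for any smooth $g,h$. For (1.1) we may exchange $x$ and $y$, so they lie in $\mathcal R_x\otimes\mathcal R_y$. If $a=1$ they are polynomials in $x$, and for $C\ne0$ a shift of $x$ then removes $B$.

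**(c)** Suppose the leading parts of even integrals of degree $N$ span a space of dimension $O(N)$. Then the even integrals of degree at most $N$ span a space of dimension $O(N^2)$, so $H$ is not superintegrable.

**(d)** Assign weights to the variables, giving logarithms weight zero. The lowest component of $F$ is annihilated by the lowest component of $D$, and likewise for the highest components. For this method of dominant terms see [10, 11].

Now consider one degree of freedom with potential $U=gy^b$, where $g\neq0$ is a constant. On a level $p^2/2+U=E\ne0$, each element of $\mathcal R_y[p]$ equals $f_0+pf_1$ with $f_0,f_1\in\mathcal R_y$. Its time derivative is $pf_0'+\Lambda f_1$, where

$$\Lambda f=2(E-U)f'-bUf/y.$$

The operator $\Lambda$ is injective on $\mathcal R_y$, because $(E-U)^{-1/2}$ is not an entire function of $\ell$. Hence the only integrals in $\mathcal R_y[p]$ are polynomials in the energy. We need the following version of Chebyshev's criterion.

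**Proposition 1.** *Let $j$ be a positive integer, and let $f\in\mathcal R_y$ satisfy $\Lambda f=y^{j-1}(c_0+c_1U)$. Unless $b=j/m$ or $b=-2j/(2m+1)$ for an integer $m\ge1$, we have*

$$f=\frac{c_0y^j}{2jE},\qquad (2j+b)c_0+2jEc_1=0.$$

*Proof.* By injectivity, only exponents in $j+b\mathbb Z$ occur in $f$. So $f=y^j\sum_mU^mf_m(\ell)$, a finite sum, and

$$2E(j+mb+\partial_\ell)f_m-\bigl(2j+(2m-1)b+2\partial_\ell\bigr)f_{m-1}=c_0\delta_{m0}+c_1\delta_{m1}.$$

If the greatest index $m$ with $f_m\neq0$ is positive, the equation with index $m+1$ gives $2j+(2m+1)b=0$. If the least such index is negative, its own equation gives $j+mb=0$. Otherwise only $f_0$ is present, and the equations with $m=0,1$ give the assertion. ∎

Let $\partial_1,\partial_2$ be the time derivatives for $I_1=p_1^2/2+Ax^a$ and $I_2=p_2^2/2+By^b$. Taking $j=1$ and $c_1=0$ we obtain, on each nonzero level of $I_1$ and hence in $\mathcal R_x[p_1]$,

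$$A\ne0,\quad a\notin\mathcal M,\quad \partial_1^2u=0\quad\Longrightarrow\quad\partial_1u=0. \tag{2.2}$$

Next suppose that $\partial_1u=\lambda u$ on a level $I_1=E\neq0$, with $\lambda\neq0$ and $u=f_0+p_1f_1\ne0$. Then $f_0\neq0$ and

$$2Ef_0''-A\bigl(2x^af_0''+ax^{a-1}f_0'\bigr)=\lambda^2f_0.$$

Let $\alpha$ and $\beta$ be the least and greatest exponents of $x$ in $f_0$.

- If $A=0$ or $a<2$, nothing on the left balances the term with $x^\beta$ on the right.
- If $A\neq0$ and $a>2$, the extreme terms give $\alpha\in\{0,1\}$ and $\beta\in\{0,1-a/2\}$. So $\alpha=\beta=0$, and again the right side is not balanced.
- If $A\ne0$ and $a=2$, the equation splits according to the exponents modulo 2. In each class $\alpha\in\{0,1\}$, so $\beta$ is an integer, and the top terms give $\lambda^2=-2A\beta^2$.

**Proposition 2.** *Let $C=0$. An integral with $\partial_1F\ne0$ exists only in the cases listed in part (I).*

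*Proof.* Choose nonzero levels of $I_1,I_2$ on which $\partial_1F\neq0$. On them write $F=\sum u_i(x,p_1)v_i(y,p_2)$, where each of the two finite families is linearly independent. Since $(\partial_1+\partial_2)F=0$, both spans are invariant, and $\partial_1,\partial_2$ act on them by matrices $M\neq0$ and $-M^{t}$.

If $M$ is nilpotent, (2.2) shows that each exponent with a nonzero coefficient lies in $\mathcal M$. Otherwise $M$ has a nonzero eigenvalue. Then $a=b=2$ and $An_1^2=Bn_2^2\neq0$ for some integers $n_1,n_2$. ∎

These are the Heisenberg and ladder mechanisms of [5, 6]. An integral with $\partial_1F=0$ commutes with $I_1$ and $I_2$, so it is a function of them. This proves necessity in part (I). Sufficiency is Proposition 1 of [1], together with the classical resonant oscillator.

The same set $\mathcal M$ governs which systems admit a decaying coupling.

**Proposition 3.** *If $AC\neq0$, $b<0$ and $H$ is integrable, then $a\in\mathcal M$.*

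*Proof.* Suppose $a\notin\mathcal M$. Give $y,p_2$ weight 1 and $x,p_1$ weight 0. The three components of

$$D=(\partial_1+p_2\partial_y)-g'y^b\partial_{p_1}-bgy^{b-1}\partial_{p_2}$$

have weights $0$, $b$ and $b-2$. The highest component of an additional even integral $F$ is an integral of $T+Ax^a$. By Proposition 2 it equals $p_2^nP(I_1)$, with $P$ a polynomial and $n$ even. If $P$ is constant, we subtract a multiple of $H^{n/2}$, which lowers $n$. So we may assume $P'\ne0$.

Write the component of $F$ of weight $n+b$ as $\sum_{i\ge0}p_2^iy^{n+b-i}G_i(x,p_1,\ell)$. At this weight, $DF=0$ reads

$$\partial_1G_i+(n+b-i+1+\partial_\ell)G_{i-1}=\delta_{in}P'(I_1)\,\partial_1g,\qquad G_{-1}=0.$$

Since $b<0$, the operator $n+b-i+\partial_\ell$ is injective for $i\geq n$. Descending from the greatest index, we get $G_i=0$ for $i\ge n$. The equations with $i<n$ give $\partial_1^{i+1}G_i=0$, and then the equation with $i=n$ gives $\partial_1^{n+1}g=0$. By (2.2), $\partial_1g=p_1g'=0$, which contradicts $C\ne0$. ∎

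## 3 Nonseparable systems

We first derive three necessary conditions, then show that they leave only the table, and finally construct the integrals.

### 3.1 The singular line

In this subsection $b<0$, and $g,h$ are arbitrary smooth functions on an interval where $gg'\ne0$. Put

$$U=gy^b,\qquad \gamma=g'/g,\qquad I=\tfrac12p_2^2+U,\qquad H_0=\tfrac12p_1^2+I.$$

For $b\ne-2$ put also $\phi=|g|^{-2/(b+2)}$. The product $\phi I$ is a power of the classical adiabatic invariant of the motion in $y$.

Give $x,y,p_1,p_2$ the weights $0,1,b/2,b/2$. Then $D=D_0+D_1+D_2$, where

$$D_0=p_2\partial_y-\frac{bU}{y}\partial_{p_2},\qquad D_1=p_1\partial_x-\gamma U\partial_{p_1},\qquad D_2=-h'\partial_{p_1}$$

have the weights $b/2-1<b/2<-b/2$.

An even homogeneous element of $\ker D_0$ is a form $f(x,I,H_0)$ of some degree $n$ in $I,H_0$, and its weight is $nb$. Suppose that $b\notin\mathcal M_0$ and that, for some $G$,

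$$D_0G=-D_1f=-p_1(f_x+\gamma Uf_I). \tag{3.1}$$

Fix $x,p_1,I$ and apply Proposition 1, with $j=1$, to the part of $G$ that is odd in $p_2$. This part equals $-p_1p_2yf_x/(2I)$, and

$$(b+2)f_x+2\gamma If_I=0.$$

For $b\ne-2$ it follows that

$$f=\sum_{i=0}^nc_i(\phi I)^iH_0^{n-i},\qquad c_i\in\mathbb C. \tag{3.2}$$

For $b=-2$ we get $f=c(x)H_0^n$. Since $G$ is polynomial in the momenta, $I$ divides $f_x$, so $c$ is constant.

**Proposition 4.** *Let $b<0$ and $b\notin\mathcal M_0$. If $b=-2$, then $H$ is not integrable. If $b\neq-2$, every even integral of degree $2n$ has the leading part*

$$F_{2n}=\sum_{i=0}^nc_i\left(\tfrac12p_2^2\,\phi(L/p_2)\right)^iT^{n-i}, \tag{3.3}$$

*where $c_i\ne0$ only if $\phi^i$ is a polynomial of degree at most $2i$. In particular, $H$ is not superintegrable.*

*Proof.* The lowest component $f$ of $F$ lies in $\ker D_0$. It satisfies (3.1), where $G$ is the component of $F$ whose weight is greater by one. Since $f$ has degree at most $2n$ in the momenta, its weight is at least $nb$.

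On the other hand, regard $F_{2n}$ as a polynomial in $p_1,p_2,L$. Its restriction to $y=0$ is $F_{2n}(p_1,p_2,xp_2)$, which is nonzero and has weight $nb$. Hence $f$ has weight $nb$, and

$$F_{2n}(p_1,p_2,xp_2)=f(x,p_2^2/2,T).$$

For $b=-2$ this gives $F_{2n}=cT^n$, and (a) applies. Otherwise it gives (3.3). In each monomial on the left, the degree in $x$ is at most the degree in $p_2$. This remains true after substituting $p_1^2=2T-p_2^2$, which proves the claim about $\phi^i$. The last assertion follows from (c). ∎

Now we improve the adiabatic invariant by two orders in $y$:

$$K=\phi I-\tfrac12\phi'yp_1p_2+\tfrac14y^2\Bigl(\phi''p_1^2-\phi'h'+\frac{\phi'^2}{\phi}U\Bigr). \tag{3.4}$$

We have $DI=\gamma p_1U$, $D(yp_2)=2I-(b+2)U$, $DU=(\gamma p_1+bp_2/y)U$ and $\gamma=-(b+2)\phi'/(2\phi)$. These identities give

$$DK=\tfrac14y^2p_1\bigl(\phi'''p_1^2+\sigma U-\chi\bigr), \tag{3.5}$$

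where

$$\sigma=(b+4)\frac{\phi'(2\phi\phi''-\phi'^2)}{2\phi^2},\qquad \chi=\frac{(\phi'^3h')'}{\phi'^2}.$$

Formula (3.5) holds for every $b\neq-2$. It shows that $DK=0$ exactly when, for some constants $c,x_0,\alpha,\beta$, one of the following holds:

$$g=c|x-x_0|^{-2-b},\qquad h=\alpha(x-x_0)^{-2}+\beta; \tag{3.6}$$

$$b=-4,\qquad g'''=0,\qquad h'=\alpha/g'^3. \tag{3.7}$$

**Proposition 5.** *Let $b<0$ and $2/b\notin\mathbb Z$, and suppose $6/b$ is not an odd integer. Then $H$ is integrable if and only if (3.6) or (3.7) holds. For $b=-6$, integrability implies that $g$ has the form in (3.6).*

*Proof.* If $DK=0$, then $K$ is an additional integral. Suppose instead that $DK\neq0$, and let $F$ be an additional even integral of least degree. Its lowest component is $P_0(\phi I,H_0)$, where the form $P_0$ depends on its first argument.

Let $P$ be $P_0$ plus a polynomial of lower degree, and put $G=F-P(K,H)$. Then

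$$DG=-P_K(K,H)\,DK.$$

The lowest component $-\Delta$ of the right side does not depend on the added terms. By (3.5), its weight is $\delta+b/2$ with $\delta\in2+b\mathbb Z$. Since $2/b\notin\mathbb Z$, we have $\delta\notin b\mathbb Z$.

Suppose the lowest component $f$ of $G$ has weight $\nu\le\delta$. The component of $DG$ of weight $\nu+b/2-1$ vanishes, so $D_0f=0$. Thus $\nu\in b\mathbb Z$, and so $\nu<\delta$. The component of weight $\nu+b/2$ then also vanishes, which is equation (3.1). Hence $f$ has the form (3.2) and can be absorbed into $P$. Each such step lowers the degree in (3.2), so after finitely many steps all weights in $G$ exceed $\delta$.

At weight $\delta+b/2$ we now have $D_0G^{(\delta+1)}=-\Delta$, where $G^{(\delta+1)}$ is the component of weight $\delta+1$. Apply Proposition 1 with $j=3$ to the part that is odd in $p_2$. The exceptional values of $b$ are excluded by hypothesis, and $b=-6$ is not among them.

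If $\phi'''$ and $\sigma$ do not both vanish identically, we obtain

$$(b+6)\phi'''p_1^2+6I\sigma=0.$$

If they do, we obtain $(b+6)\chi=0$. Since $p_1$ and $I$ are independent, $\sigma=0$ in all cases. For $b=-6$ this is the claim. For $b\ne-6$ we also get $\phi'''=\chi=0$, which contradicts $DK\neq0$. ∎

### 3.2 Periods along straight lines

From now on $V$ is the potential (1.1) with $C\ne0$. The next argument is of Poincaré–Melnikov type.

Let $\Phi_t$ be the complex free flow. On the line $(x+tp_1,y+tp_2)$, take the Pochhammer contour around the zeros of the two coordinates. Every element of $\mathcal R_x\otimes\mathcal R_y$ returns to its initial value along this contour. Integrate (2.1) with $n=N-2$ over it. Since $\Phi_t$ is canonical and preserves $F_N$, we get

$$\Bigl\{\oint V\circ\Phi_t\,dt,\;F_N\Bigr\}=0.$$

The terms $Ax^a$ and $By^b$ have zero period. Substituting $x+tp_1=zL/p_2$ and using Pochhammer's formula [15, §12.43], we find that the period of $Cx^ay^b$ is a nonzero constant times

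$$\frac{W}{\Gamma(-a)\Gamma(-b)\Gamma(k+2)},\qquad W=L^{k+1}p_1^{-b-1}p_2^{-a-1}.$$

Write $F_N=\sum_dL^d\psi_d(p_1,p_2)$. If $\{W,F_N\}=0$, each term commutes with $W$ separately. For $\psi_d\ne0$ this means that

$$\psi_d^{\,k+1}\bigl(p_1^{b+1}p_2^{a+1}\bigr)^d\quad\text{is invariant under rotations of }(p_1,p_2). \tag{3.8}$$

**Proposition 6.** *Let $k>-2$, and suppose neither $a$ nor $b$ is a positive integer. Then every integral satisfies (3.8). If $k>-1$, then $H$ is not integrable. If $a=b=-2/3$, then $H$ is not superintegrable.*

*Proof.* The coefficient of $W$ is nonzero, which gives (3.8).

Let $k>-1$ and $d>0$. At least one of $a+1$ and $b+1$ is positive, so by (3.8) a nonzero $\psi_d$ would be unbounded on the unit circle. Thus $F_N=cT^{N/2}$, and (a) applies.

If $a=b=-2/3$, then $\psi_d$ is a multiple of $(p_1p_2)^dT^{(N-3d)/2}$, and (c) applies. ∎

### 3.3 Homothetic solutions

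Here we use the method of Ziglin, Yoshida, Morales-Ruiz and Ramis [16], which was applied to algebraic potentials in [4]. We give the argument in the form needed for our class of integrals.

**Proposition 7.** *Let $H$ be integrable. Suppose the terms of $V$ other than $Cx^ay^b$ all have degree greater than $k$, or all have degree less than $k$.*

1. *If $k\ge3/5$, then $k=2/3$ or $k=2$.*
2. *If $k$ is rational and $-2<k\le-1$, then $k=-4/3$.*

*Proof.* Use the weights $1,1,k/2,k/2$. The appropriate extreme component of an additional integral is an integral of $H_*=T+Cx^ay^b$. If it equals $cH_*^n$, subtract $cH^n$ and repeat. The weight $nk$ moves monotonically and $2n\le N$, so the process stops. We may therefore assume $A=B=0$.

Make the complex rotation $x=c_1\rho-c_2\xi$, $y=c_2\rho+c_1\xi$, with $c_1^2=a/k$ and $c_2^2=b/k$. Then

$$V=v\rho^k\Bigl(1-\frac{k\xi^2}{2\rho^2}+O(\xi^3)\Bigr),\qquad v\ne0.$$

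On the invariant plane $\xi=\dot\xi=0$, the integral restricts to a polynomial in $H$, which we subtract. The first nonzero Taylor term in $(\xi,\dot\xi)$ is then a form of positive degree with coefficients in $\mathcal R_\rho[\dot\rho]$. It is conserved by the variational equation $\ddot\xi=kv\rho^{k-2}\xi$.

Choose an energy $E\ne0$ at which this form is nonzero. With $z=v\rho^k/E$ and $s=1/k$, the variational equation becomes

$$z(1-z)\xi''+\Bigl(1-s-\bigl(\tfrac32-s\bigr)z\Bigr)\xi'-\frac s2\,\xi=0.$$

Its exponent differences are $s$, $\tfrac12$ and $\tau$, where $\tau^2=(s-\tfrac32)^2-2$.

The coefficients of the conserved form are Liouvillian functions of $z$. Take a nonzero solution on which the form vanishes. Then $\xi'/\xi$ is algebraic over these coefficients, so the equation is solvable in Liouvillian functions. By Kimura's theorem [17], one of the following holds:

- (K1) $s+\tau$ or $s-\tau$ lies in $\frac12+\mathbb Z$;
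- (K2) $s$ or $\tau$ lies in $\frac12+\mathbb Z$;
- (K3) $s$ and $\tau$ are rational, with denominators in $\{3,4,5\}$.

In case (K1), $m=s-\frac32\pm\tau$ is an integer and $2s-3=m+2/m$.

Let $0<s\le5/3$. Then $|2s-3|<3$, which excludes (K1). Also $\tau^2<1/4$, so (K2) gives $s=1/2$ or $s=3/2$. In (K3) we would have $s\ge1/5$ and hence $\tau^2<0$, which is impossible.

Let $s\in[-1,-\frac12)$ be rational. Then (K1) gives $m=-4$ and $s=-3/4$. Since $2<\tau^2\le17/4$, (K2) requires $\tau^2=9/4$, which makes $s$ irrational. In (K3), the values $s=-\frac23,-\frac35,-\frac45$ give $\tau^2=\frac{97}{36},\frac{241}{100},\frac{329}{100}$. None of these is the square of a rational number, so again $s=-3/4$. ∎

### 3.4 Completeness of the table

Let $H$ be integrable. We first record a consequence of Proposition 4:

$$-2<b<0,\quad b\notin\mathcal M_0\quad\Longrightarrow\quad a<0,\quad B=0,\quad k\ge-2. \tag{3.9}$$

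Indeed, for some $i\geq1$ the function $\Pi=\phi^i$ is a polynomial with $1\le\deg\Pi\le2i$. It satisfies

$$\frac{x\Pi'}{\Pi}=-\frac{2i}{b+2}\cdot\frac{aCx^a}{Cx^a+B}.$$

This identity continues analytically, and letting $x\to\infty$ gives (3.9). The same statement holds with the variables exchanged.

We may assume $b\le a$. There are four cases.

**Case $b>0$.** By Proposition 6, one exponent is a positive integer, so $k>1$. Proposition 7 gives $k=2$. Hence $a=b=1$, which is row 5.

**Case $b\le-2$.** By Proposition 4, $b\ne-2$, so Proposition 5 applies.

If $b=-4$, then $g'''=0$ and $g'^3h'$ is constant. Thus $a=1$, or $a=2$ and $A=0$. These are rows 4 and 3.

If $b\neq-4$, then $Cx^a+B=c|x-x_0|^{-2-b}$. Comparing $g''/g'$ on the two sides gives $a=-2-b>0$, and either $a=1$ or $x_0=B=0$. Moreover $A=0$. This follows from (3.6) if $b\ne-6$, and from Proposition 3 if $(a,b)=(4,-6)$. We obtain rows 1 and 2.

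**Case $-2<b<0<a$.** By (3.9), $b\in\mathcal M_0$. So $k>-1$, and by Proposition 6, $a$ is an integer. If $a=1$, we remove $B$ by a shift. If $a\geq2$, then $A=0$ by Proposition 3. In both situations Proposition 7 applies.

Here $k=a-2/(2n+1)$ with $n\ge1$. This number never equals $2$ or $2/3$, and it is at least $3/5$ unless $a=n=1$. Only row 6 remains.

**Case $-2<b\le a<0$.** If $k\le-2$, then $b\le-1$, and (3.9) gives $k=-2$ and $B=0$. If $a\notin\mathcal M_0$, the exchanged form of (3.9) gives $A=0$. If $a=-2/(2n+1)$, then $b=-4n/(2n+1)$, and neither $2/b$ nor $6/b$ is an integer. Proposition 5 then gives $A=0$. This is row 1.

If $k>-2$, then $k\le-1$ by Proposition 6. Suppose $b\notin\mathcal M_0$. Then $B=0$, and $\phi$ is a multiple of $x^e$ with $e=-2a/(b+2)\ne0$. By (3.3), the leading part of some integral contains a term $L^{ei}p_2^{(2-e)i}T^{n-i}$ with $i\geq1$. By (3.8), a monomial in $p_1,p_2$ with the exponent $ei(b+1)$ at $p_1$ is rotation invariant. Hence $b=-1$.

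The same argument applies to $a$. So both exponents lie in $\mathcal M_0\cup\{-1\}$, and $k$ is rational. Proposition 7 gives $k=-4/3$, which forces $a=b=-2/3$. This is row 7.

### 3.5 Integrals of motion

In rows 1–4, the function $K$ of (3.4) is an additional integral. In each of these rows the smaller exponent is at most $-1$, so Proposition 4 excludes superintegrability.

In row 5, a shift and a rotation give $V=\frac C2(x^2-y^2)$ up to a constant. This system is separable, and by part (I) it is not superintegrable.

For the last two rows we use changes of time of the kind introduced in [18].

**Row 6.** Shift $x$ so that $B=0$, and put

$$u=y^{2/3},\qquad w=y^{1/3}p_2,\qquad J=\tfrac12p_2^2+Cx/u.$$

The functions $u,w,J,p_1$ are coordinates, since $Cx=Ju-w^2/2$. With a prime denoting $uD$,

$$u'=\tfrac23w,\qquad w'=\tfrac23J,\qquad J'=Cp_1,\qquad p_1'=-Au-C. \tag{3.10}$$

Hence

$$Z_4=J^2-3Cwp_1-\tfrac94C(Au^2+2Cu)$$

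is an additional integral. For $A=0$ there is a third independent integral, $Z_3=p_1J+\frac13p_1^3+\frac32Cw$, as in [13].

Let $A\ne0$. By (b), any integral lies in $\mathcal R_u[w,J,p_1]$. Suppose it contains terms $u^\alpha\ln^ju$ that are not polynomial in $u$. Among them take the least $\alpha$, and then the greatest $j$. Applying $\frac23w\partial_u$ to this term produces a non-polynomial term that nothing else can cancel. So every integral is a polynomial in $u,w,J,p_1$.

After a shift of $u$, the system (3.10) is linear, with eigenvalues $\pm\lambda,\pm i\lambda$, where $\lambda^4=-4AC/9$. Its polynomial integrals are generated by two quadratic forms. Thus $H$ is not superintegrable.

**Row 7.** Put $u=x^{2/3}$, $v=y^{2/3}$, $r=x^{1/3}p_1$, $w=y^{1/3}p_2$, and

$$J_1=\tfrac12p_1^2+\frac Au+\frac C{uv},\qquad J_2=\tfrac12p_2^2+\frac Bv+\frac C{uv}.$$

With a prime denoting $\frac32uvD$, we have $u'=vr$, $v'=uw$, and

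$$r'=vJ_1=Hv-\tfrac12w^2-B,\qquad w'=uJ_2=Hu-\tfrac12r^2-A.$$

On differentiating once more, the energy drops out:

$$r''=w\bigl(\tfrac12r^2+A\bigr),\qquad w''=r\bigl(\tfrac12w^2+B\bigr).$$

This is the quartic Garnier oscillator in isotropic coordinates. It satisfies $(rw'-wr')'=Br^2-Aw^2$. Consider

$$(rw'-wr')^2+8Br'^2+8Aw'^2-2rw\bigl(Br^2+Aw^2+8AB\bigr).$$

In its derivative, the coefficient of $r'$ is

$$-2w(Br^2-Aw^2)+8Bw(r^2+2A)-\bigl(6Br^2w+2Aw^3+16ABw\bigr)=0.$$

The coefficient of $w'$ vanishes by symmetry. Returning to the original variables gives the following statement.

**Proposition 8.** *For all $A,B,C$, the Hamiltonian*

$$H=\tfrac12(p_1^2+p_2^2)+\frac{A}{x^{2/3}}+\frac{B}{y^{2/3}}+\frac{C}{(xy)^{2/3}}$$

*has the sextic integral*

$$\begin{aligned}Z_6={}&(xp_1J_2-yp_2J_1)^2+8By^{4/3}J_1^2+8Ax^{4/3}J_2^2\\&-2(xy)^{1/3}p_1p_2\bigl(Bx^{2/3}p_1^2+Ay^{2/3}p_2^2+8AB\bigr).\end{aligned}$$

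The leading part of $Z_6$ is $\frac14p_1^2p_2^2L^2$, so $Z_6$ is additional. For $A=B=0$ it is the square of the cubic integral of [3]. For $C\neq0$, Proposition 6 excludes a third integral. This completes the proof of the Theorem.

## 4 Conclusion

The separable members of (1.1) can need integrals of arbitrarily high degree to be superintegrable, but this freedom does not survive the coupling. If a coupled member has an additional polynomial integral, it has one of degree at most six. Rows 5–7 also show that only three of the infinitely many superintegrable pairs of exponents in [1] remain integrable under the coupling: $(1,1)$, $(1,-2/3)$ and $(-2/3,-2/3)$.

Setting $A=B=0$ replaces the necessary conditions of [4] by an exact answer for polynomial integrals. For $ab\ne0$, the monomial $x^ay^b$ is integrable exactly when $a+b=-2$ or, up to order,

$$(a,b)=(1,1),\quad(1,-4),\quad(1,-\tfrac23),\quad(-\tfrac23,-\tfrac23).$$

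We make no claim about integrals that are not polynomial in the momenta. Such integrals can exist outside the table, as the potential $x/y$ shows [11]. For arbitrary $g$ and $h$, the classification is not completed here at the exponents excluded from Proposition 5.
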